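\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\ti#1{\widetilde{#1}}
\def\ov#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\ts{\textsf}
\def\lra{\longrightarrow}
\def\tf{\mathrm{tf}}
\def\mc{\mathrm{mc}}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\Gm{\mathbb G_m}
\def\sO{\mathscr O}
\def\cV{\mathcal V}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cY{\mathcal Y}
\def\fD{\mathfrak D}
\def\fF{\mathfrak F}
\def\fL{\mathfrak L}
\def\fM{\mathfrak M}
\def\fP{\mathfrak P}
\def\fU{\mathfrak U}
\def\fX{\mathfrak X}
\def\fm{\mathfrak m}
\def\fz{\mathfrak z}
\def\bc{\mathbf c}
\def\bw{\mathbf w}
\def\ka{\kappa}
\def\la{\lambda}
\def\ze{\zeta}
\def\ve{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
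\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Moduli of Curves with Twisted Fields over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Niu showed that the blowup resolving the moduli of genus one stable maps is a smooth stack of curves with twisted fields. We determine how far this theorem extends over $\Z$. In every genus, we construct a smooth stack over $\Z$ of nodal curves with twisted fields and line bundles satisfying $h^1\le 1$, and identify it with a sequence of weighted blowups. The bound on $h^1$ is optimal: for all $g\ge2$, $n\ge1$ and $d>2g-2$, the main component of $\ov M_g(\P^n,d)$ is not the image of any stack smooth over $\Z$, and the obstruction already occurs where $h^1=2$. Every prime up to $g$ is obstructed, and for $n\ge2$ so is every prime up to $g^{cg}$, for an absolute constant $c>0$.
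\end{abstract}

\maketitle

\section{Introduction}

The moduli $\ov M_g(\P^n,d)$ of stable maps is smooth in genus zero, but it acquires every singularity type as $g$, $n$ and $d$ vary~\cite{V}. One would like to desingularize at least its main component, by a stack that is again a moduli.

In genus one, Vakil and Zinger~\cite{VZ} found a desingularization, which Hu and Li~\cite{HL10} obtained from a blowup of the stack of weighted curves. Hu and Niu~\cite[Theorem~1.1]{HN1} identified this blowup with a smooth stack of genus one weighted curves with twisted fields, as a first step toward arbitrary genus. Resolutions in genus two, over a field, are given in~\cite{HLN,HN2,BC}. In every genus, the blowups of~\cite{HL11,CMMP} diagonalize the equations of the stable map moduli, but they come with neither smoothness nor a modular description.

The charts of the genus one construction are monomial, and their formulas do not involve the characteristic. It is natural to ask for the same in every genus, that is, for a resolution smooth over $\Z$. Resolution in characteristic zero gives one only after inverting finitely many unspecified primes. We answer this question. The relevant invariant turns out to be the speciality $h^1(C,L)$.

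Fix $g\ge1$ and $d\ge\max(1,g-1)$. Let $\fM$ be the stack of stable weighted nodal curves of genus $g$ and total weight $d$. Thus the weights $\bw$ of the components are non-negative, and a smooth rational component of weight zero has at least three nodes. Let $\fP\to\fM$ be the stack of pairs $(C,L)$, where $L$ is a line bundle of multidegree $\bw$, and let $\fP^{\le r}$ be the open substack where $h^1(C,L)\le r$. Write $\pi$ for the projection from the universal curve. A \ts{diagonalization} of $\fP^{\le r}$ is a proper birational morphism from an Artin stack on which $R\pi_*L$ is locally represented by a diagonal matrix; compare~\cite{HL11}.

Our main result is as follows.

\begin{thm}\label{Thm:Main}\leavevmode
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item In every genus, the objects of $\fP^{\le1}$ with twisted fields form an Artin stack $\fP^\tf$, smooth over $\Z$ and carrying a universal family. The forgetful morphism $\varpi:\fP^\tf\to\fP^{\le1}$ is a diagonalization and is an isomorphism over $\fP^{\le0}$. The locus where $C$ is singular or $h^1(L)\ne0$ is a normal crossing divisor relative to $\Z$.
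\item The morphism $\varpi$ is a finite sequence of weighted blowups with centers smooth over $\Z$.
\item If $g\ge2$, $r\ge2$ and $d>2g-2$, then no diagonalization of $\fP^{\le r}$ is smooth over~$\Z$.
\end{enumerate}
\end{thm}

For $g=1$ we have $\fP^{\le1}=\fP$, and Proposition~\ref{Prp:GenusOne} recovers the stack of~\cite{HN1}. Thus, for $r\ge1$ and $d>2g-2$, a diagonalization of $\fP^{\le r}$ smooth over $\Z$ exists if and only if $g=1$ or $r=1$.

Twisted fields are defined over an arbitrary base in \S\ref{Sec:Modular}; a succinct definition of this kind is asked for in~\cite[Remark~3.10]{HN1}. We prove smoothness in \S\ref{Sec:Stack}. The blowup description, which implies properness, is Proposition~\ref{Prp:Blowup}. The obstructions are constructed in \S\ref{Sec:Obstruction}.

Call a stable map $f$ \ts{nonspecial} if $H^1(f^*\sO(1))=0$. Let $\ov M^\mc\subset\ov M_g(\P^n,d)$ be the closure of the nonspecial locus, with its reduced structure. For $d>2g-2$ this is the usual main component. We call a prime $p$ \ts{bad} if some point of $\ov M^\mc$ of characteristic $p$ is missed by every morphism $\cY\to\ov M^\mc$ of either of the following kinds:
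\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $\cY$ is an Artin stack smooth over $\Z_{(p)}$;
\item $\cY$ is an Artin stack smooth over a discrete valuation ring of characteristic zero, and the locus of singular domains in $\cY$ is a relative normal crossing divisor.
\end{enumerate}
Neither properness nor birationality is required. Case (b) allows arbitrary ramification over $p$.

\begin{thm}\label{Thm:Maps}
Let $n\ge1$.
\begin{enumerate}[leftmargin=*,label=\textup{(\arabic*)}]
\item The stack $\ov M_g(\P^n,d)\times_\fP\fP^\tf$ is locally given in a smooth $\Z$-scheme by $\delta w_0=\dots=\delta w_n=0$, where the $w_j$ are coordinates and $\delta$ is a monomial in other coordinates. Its main component is smooth over $\Z$, and is proper and birational over the open part of $\ov M^\mc$ where $h^1\le1$.
\item If $d>2g-2$, every prime $p\le g$ is bad. The missed point can be chosen with $h^1=p$.
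\item If $d>2g-2$, $n\ge2$, and $g\ge121\ell$ for an integer $\ell\ge2$, every prime $p\le\ell^\ell$ is bad.
\end{enumerate}
\end{thm}

\begin{crl}
For $n\ge1$ and $d>2g-2$, the main component of $\ov M_g(\P^n,d)$ has a resolution smooth over $\Z$ if and only if $g\le1$.
\end{crl}

In particular, no genus two resolution extends smoothly over $\Z_{(2)}$. These results do not exclude a resolution over a single field of characteristic $p$, or one that is regular but not smooth over $\Z$. We leave those questions open. We also do not claim that $\varpi$ is representable, since weighted blowups can create finite diagonalizable stabilizers.

Several earlier ideas enter the construction. The divisor $\Psi$ below generalizes the twist used in genus one by Ranganathan, Santos-Parker and Wise~\cite{RSPW}, who also give a logarithmic moduli description of the Vakil--Zinger space. Levels with integer slopes, and the roots they require, are modeled on multi-scale differentials~\cite{BCGGM}. The expansions of nodes are those familiar from~\cite{Li}. On the negative side, inseparable and supersingular limits of Hurwitz covers were studied by Abramovich and Oort~\cite{AO}; see also~\cite{Hip}. Singular points with no section modulo $p^2$ are a standard source of non-liftability; see~\cite{LS}. The proof of Theorem~\ref{Thm:Maps}(3) uses von Staudt's constructions, which also underlie Mn\"ev's universality theorem and its application in~\cite{V}.

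\textbf{Convention.} All stacks are over $\Z$ unless stated otherwise. A subcurve is a union of irreducible components. For a subcurve $Y$, we write $\partial Y$ for the set of nodes with exactly one branch in $Y$. Pullbacks are often omitted from the notation.

\section{Modular descriptions}\label{Sec:Modular}

We first replace the weighted level trees of~\cite{HN1} by chains of cuts, which make sense for any dual graph. We then define twisted fields.

\subsection{Cuts and level structures}

For a subcurve $Y$ of a stable weighted curve $C$, put
$$a(Y)=\deg(\omega_C|_Y)+3\bw(Y),\qquad b=a(C)=2g-2+3d,\qquad m=b(b+1).$$
The function $a$ is additive, and by stability it is positive on every component.

\begin{dfn}
A \ts{cut} of $C$ is a pair $c=(Y,\ka)$, where $Y$ is a nonempty subcurve and $\ka=(\ka_e)_{e\in\partial Y}$ consists of positive integers with sum $|\ka|\le b$. Its \ts{label} is
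$$\la(c)=(b+1)\,a(Y)-|\ka|\in\{1,\dots,m\}.$$
Let $N(c)$ be the least common multiple of the $\ka_e$, which is $1$ if $Y=C$. Put $\nu_e(c)=N(c)/\ka_e$ for $e\in\partial Y$, and $\nu_e(c)=0$ for the other nodes.
\end{dfn}

Write $(Y,\ka)\preceq(Y',\ka')$ if $Y\subset Y'$ and $\ka_e\ge\ka'_e$ for all $e\in\partial Y\cap\partial Y'$. This is a partial order. If $Y\subsetneq Y'$, the first cut has the smaller label regardless of $\ka$ and $\ka'$. Hence labels strictly increase along any chain, and we index the members of a chain by their labels.

Each geometric point $C_0$ of $\fM$ has a smooth affine chart $\cV$ with \ts{modular parameters} $\ze_e$, indexed by the nodes of $C_0$. They define a smooth morphism to an affine space over $\Z$, and the curve is \'etale locally $xy=\ze_e$ near $e$. We may assume that the dual graph of each fiber is obtained from that of $C_0$ by contracting the edges with $\ze_e\ne0$. We call such a chart \ts{centered at $C_0$}. The cuts of a fiber are then identified with those cuts $(Y,\ka)$ of $C_0$ for which $\ze_e=0$ for all $e\in\partial Y$. This preserves order and labels. Intrinsically, $\ze_e$ is the canonical section of the line bundle $\mathcal N_e$ associated with a branch of the boundary of $\fM$.

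\begin{dfn}\label{Dfn:Level}
A \ts{level structure} on a family $C/S$ of stable weighted curves consists of:
\begin{itemize}[leftmargin=*]
\item line bundles $\Lambda_i$ on $S$ with sections $t_i$, for $1\le i\le m$;
\item at each geometric point $s$, a chain of cuts $c_i$ of $C_s$ whose set of labels is $I(s)=\{i:t_i(s)=0\}$;
\item for each node $e$ of $C_s$, an \'etale germ $u_{e,s}$ of a section of $\mathcal N_e\otimes\bigotimes_{i\in I(s)}\Lambda_i^{-\nu_e(c_i)}$ such that $\ze_e=u_{e,s}\prod_{i\in I(s)}t_i^{\nu_e(c_i)}$.
\end{itemize}
The data at $s$ must induce the data at every $s'$ in some \'etale neighborhood of $s$. This means that the cuts at $s'$ are the $c_i$ with $i\in I(s')$, and that $u_{e,s'}=u_{e,s}\prod_{i\in I(s)\setminus I(s')}t_i^{\nu_e(c_i)}$.
\end{dfn}

Let $\fL\to\fM$ be the stack of curves with level structures. For a chart $\cV$ centered at $C_0$ and a chain $\bc=(c_i)_{i\in I}$ of cuts of $C_0$, set
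\begin{equation}\label{Eqn:Chart}
\cV_\bc=\Spec\sO_\cV[t_i,u_e]\Big/\Big(\ze_e-u_e\prod_{i\in I}t_i^{\nu_e(c_i)}\Big)_e .
\end{equation}

\begin{lmm}\label{Lm:L}
The stacks $[\cV_\bc/\Gm^I]$ form an open cover of $\cV\times_\fM\fL$. The functions $t_i,u_e$ define a smooth morphism from $\cV_\bc$ to an affine space over $\Z$. In particular, $\fL$ is a smooth Artin stack.
\end{lmm}

\begin{proof}
The locus where all cuts belong to $\bc$ is open, and these loci cover. On this locus $t_i$ trivializes $\Lambda_i$ for $i\notin I$. The germs $u_{e,s}\prod_{i\in I\setminus I(s)}t_i^{-\nu_e(c_i)}$ glue to a section $u_e$, where we take $u_{e,s}=\ze_e$ if $e$ is smoothed at $s$. The $t_i$ and $u_e$ are subject only to the equations in~\eqref{Eqn:Chart}, which proves the first claim. The morphism $(t_i,u_e)$ is a base change of the smooth morphism $(\ze_e)$.
\end{proof}

\subsection{Twisted fields}

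We work first over $\cV_\bc$, and write $c_i=(Y_i,\ka_i)$ and $N_i=N(c_i)$. Fix a node $e$, and let $i_1<\dots<i_l$ be the labels with $e\in\partial Y_i$. These $Y_i$ all contain the same branch of $e$. Write the node as $xy=\ze_e$, with $x$ a coordinate along that branch, and put
$$\ve_j=t_{i_j}^{\nu_e(c_{i_j})}\quad(1\le j\le l),\qquad\ve_{l+1}=u_e.$$
Blow up the ideals $(x,\ve_1\cdots\ve_j)$ for $1\le j\le l$. This changes nothing away from the node, and it replaces the node by the charts
\begin{equation}\label{Eqn:Expansion}
x_jy_j=\ve_j\quad(1\le j\le l+1),\qquad x_1=x,\quad x_{j+1}=y_j^{-1},\quad y_{l+1}=y.
\end{equation}
Doing this for every $e$ gives a family of nodal curves $\rho:\ti C\to C$. The components of a fiber contracted by $\rho$ are called \ts{bubbles}. For $j\le l$, the node $x_j=y_j=0$ is called \ts{vertical of level $i_j$}. Every bubble contains a vertical node.

Over $t_i=0$, the nodes of level $i$ divide $\ti C$ into an \ts{upper half} $\ti Y_i$, which lies over $Y_i$, and a \ts{lower half}. Define effective Cartier divisors $\Psi_i$ and $\Psi_i'$ on $\ti C$, supported over $t_i=0$, by the following local equations:
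\begin{equation}\label{Eqn:Psi}
\begin{array}{c|ccc}
&\text{upper half}&\text{node $x_jy_j=\ve_j$ of level $i$}&\text{lower half}\\ \hline
\psi_i&t_i^{N_i}&y_j^{\ka_{i,e}}&1\\
\psi_i'&1&x_j^{\ka_{i,e}}&t_i^{N_i}
\end{array}
\end{equation}
We regard $\psi_i,\psi_i'$ as sections of $\sO(\Psi_i),\sO(\Psi_i')$, so that $\psi_i\psi_i'=t_i^{N_i}$. Put
$$\Psi=\sum\Psi_i,\qquad\psi=\prod\psi_i,\qquad\psi'=\prod\psi_i',\qquad\delta=\psi\psi'=\prod t_i^{N_i}.$$

The coordinate $x$ is unique up to a unit, and invertible factors $t_i$ affect neither the blowup nor the divisors. These objects therefore descend to $\fL$. For an arbitrary family with a level structure, we define $\ti C$ and the line bundles with sections by pullback.

In a geometric fiber, the zero set $|\Psi|$ of $\psi$ is the upper half for the last cut, and is empty if there are no cuts. By~\eqref{Eqn:Psi}, every subcurve $Z$ of the fiber satisfies
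\begin{equation}\label{Eqn:Degree}
\deg\sO(\Psi)|_Z=\sum\pm\ka_{i,e}.
\end{equation}
The sum runs over the vertical nodes in $\partial Z$, and the sign is positive exactly when $Z$ contains the lower branch.

Now let $(C,L)$ be a family in $\fP^{\le1}$ with a level structure. Set $M=\omega_{C/S}\otimes L^{-1}$, so that $h^0(M)=h^1(L)$ on each fiber. Consider the complex
$$K=\big[\,M\xrightarrow{\ \psi\ }M(\Psi)\,\big]$$
on $\ti C$, in degrees $-1$ and $0$. A class $\eta\in\HH^0(\ti C,K)$ gives a section of $\operatorname{coker}\psi$, so it has a value at each point of $|\Psi|$. It also has a boundary $\partial\eta\in H^1(\ti C,M)$.

\begin{dfn}\label{Dfn:Field}
A \ts{prefield} on $(C,L)$ is a level structure together with a section $\eta$ of the \'etale sheaf associated with $S'\mapsto\HH^0(\ti C_{S'},K)/\sO(S')^*$, satisfying:
\begin{itemize}
\item[(P)] in each geometric fiber, $\eta$ is nonzero at the generic points of $|\Psi|$ and at the vertical nodes.
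\end{itemize}
It is a \ts{twisted field} if it also satisfies:
\begin{itemize}
\item[(T)] $\partial\eta\ne0$ in each geometric fiber with $h^1(L)=1$.
\end{itemize}
The stacks of prefields and of twisted fields are denoted by $\fF$ and $\fP^\tf$.
\end{dfn}

Informally, a twisted field is a principal part along $\Psi$, up to scale, whose Mittag-Leffler problem has no solution.

\section{The stack structure of $\fP^\tf$}\label{Sec:Stack}

\subsection{Twisted charts}

We work \'etale locally on the base $S$. We may thus assume that $S$ is affine and that the level structure comes from a morphism $S\to\cV_\bc$. Since $h^0(M)\le1$, we may also choose a section $q$ of the smooth locus of $C$ with $H^0(M(-q))=0$ on every fiber. Trivialize $M|_q$. Then $E=R^1\pi_*M(-q)$ is a vector bundle, and
\begin{equation}\label{Eqn:F}
R\pi_*M\simeq[\,\sO_S\xrightarrow{\ F\ }E\,],
\end{equation}
where $F$ is the connecting homomorphism. Cohomology is unchanged by pullback to $\ti C$, because $R\rho_*\sO=\sO$.

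Consider the complexes
$$K_q=[M(-q)\xrightarrow{\psi}M(\Psi)],\qquad K_q^0=[M(-q)\to M]\simeq M|_q,$$
and the morphisms
$$\alpha=(\delta,\psi'):K_q\to K_q^0,\qquad\beta=(1,\psi):K_q^0\to K_q.$$
We have $\HH^0(K_q^0)=\sO(S)$ and $\beta\alpha=\delta$. For $\eta\in\HH^0(K_q)$, let $\xi\in\Gamma(E)$ denote its boundary.

\begin{lmm}\label{Lm:Normalize}
The functor $S'\mapsto\HH^0(\ti C_{S'},K_q)$ is represented by a closed subscheme of a vector bundle on $S$. The prefields with the given level structure correspond bijectively, and compatibly with base change, to the classes $\eta\in\HH^0(K_q)$ satisfying $\alpha(\eta)=1$ and \textup{(P)}. For such a class,
\begin{equation}\label{Eqn:Factor}
\delta\eta=\beta(1),\qquad F=\delta\xi.
\end{equation}
The prefield is a twisted field if and only if $\xi$ is nowhere zero.
\end{lmm}

\begin{proof}
The direct image of $K_q$ is perfect. Its fibers have cohomology only in degrees $0$ and $1$, since $H^0(M(-q))=0$. It is therefore represented by a morphism $G^0\to G^1$ of vector bundles, and the functor is the kernel of this morphism.

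If $\alpha(\eta)=1$, applying $\beta$ and taking boundaries give~\eqref{Eqn:Factor}. The quotient of $K$ by $K_q$ is $M|_q[1]$, so there is an exact sequence
$$\sO(S)\xrightarrow{\ \beta\ }\HH^0(K_q)\lra\HH^0(K)\lra0.$$
Suppose that $\alpha(\eta_1)=\alpha(\eta_2)=1$ and that $\eta_1,\eta_2$ define the same prefield. Locally, $\eta_2=u\eta_1+v\beta(1)=(u+v\delta)\eta_1$ for some functions $u,v$. Applying $\alpha$ gives $u+v\delta=1$, so $\eta_1=\eta_2$.

It thus suffices to find a representative with $\alpha(\eta)=1$ near each geometric point $s$. If $\delta(s)\ne0$, then near $s$ the complex $K$ is acyclic and $\alpha$ is an isomorphism. If $\delta(s)=0$, lift the prefield to any $\eta\in\HH^0(K_q)$. On the fiber at $s$, the product $\psi'\eta$ is a global section of $M$. By (P) it is nonzero on the upper half for the first cut. Hence its value $\alpha(\eta)(s)$ at $q$ is nonzero, and we may divide $\eta$ by $\alpha(\eta)$.

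Finally, if $h^1(L_s)=0$, then $F(s)\ne0$, so $\xi(s)\ne0$. If $h^1(L_s)=1$, then $F(s)=0$, and $E_s\to H^1(M_s)$ is an isomorphism taking $\xi(s)$ to $\partial\eta$.
\end{proof}

From now on, prefields are represented locally as in Lemma~\ref{Lm:Normalize}.

\subsection{Stack structure}

\begin{prp}\label{Prp:Smooth}
The stack $\fF$ is algebraic and smooth over $\fL$, and $\fP^\tf$ is an open substack of $\fF$.
\end{prp}

\begin{proof}
Condition (P) says that the closed set $\{\psi=0,\ \eta=0\}$ has finite fibers and misses the vertical nodes. This is an open condition, since $\ti C$ is proper over the base. By Lemma~\ref{Lm:Normalize}, the morphism $\fF\to\fP^{\le1}\times_\fM\fL$ is representable and locally of finite type, and (T) is open.

We check the infinitesimal lifting criterion. Let $A'\to A$ be a small extension of Artinian local rings with kernel $J$ and algebraically closed residue field. Suppose given a curve with a level structure over $A'$, and $(L,\eta)$ over $A$. Remove from the closed fiber $\ti C_0$ a finite set that meets every component and contains the nodes and the zeros of $\eta$ on $|\Psi|$. This leaves an affine open set $U_1$, on each connected component of which either $\psi$ or $\eta$ is invertible. Let $U_2$ be an affine neighborhood of the removed set.

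Represent $\eta$ by a \v Cech cocycle $(\eta_1,\eta_2,\mu)$. Here $\eta_j$ is a section of $M(\Psi)$ on $U_j$, and $\mu$ is a section of $M$ on $U_1\cap U_2$ with $\eta_1-\eta_2=\psi\mu$. Lift $L$ to $A'$, and then lift $\eta_1,\eta_2,\mu$ arbitrarily. By the choice of $U_1$, the error can be written as
$$\eta_1-\eta_2-\psi\mu=\psi\mu'+h\eta_2,$$
where $\mu'$ and $h$ are sections of $JM$ and $J\sO$ on $U_1\cap U_2$. Replace $\mu$ by $\mu+\mu'$, and multiply the gluing of $M$ over $U_1\cap U_2$ by $1+h$. The cocycle condition now holds over $A'$. The new line bundle is still pulled back from $C$, because $H^1(C_0,\sO)\to H^1(\ti C_0,\sO)$ is an isomorphism. This gives the required lift.
\end{proof}

\subsection{Universal family and local equations}\label{Subsec:Equations}

The stack $\fP^\tf$ represents the moduli problem of Definition~\ref{Dfn:Field}, so it carries a universal family $(\ti C\to C,L,\eta)$. By Lemma~\ref{Lm:L} and Proposition~\ref{Prp:Smooth}, it is smooth over $\Z$, and the $t_i$ and $u_e$ are part of a coordinate system on its charts. Choose a local basis of $E$ starting with $\xi$. Serre duality, \eqref{Eqn:F} and~\eqref{Eqn:Factor} give
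\begin{equation}\label{Eqn:Diagonal}
R\pi_*L\simeq\big[\,E^\vee\xrightarrow{(\delta,0,\dots,0)}\sO\,\big].
\end{equation}
Thus $h^1(L)=0$ exactly where $\delta\ne0$. There the level structure and $\eta$ are trivial, so $\varpi$ is an isomorphism over $\fP^{\le0}$. This locus is dense in $\fP^\tf$, and it is dense in $\fP^{\le1}$ because $d\ge g-1$. The locus where $C$ is singular or $h^1(L)\ne0$ is $\{\prod t_i\prod u_e=0\}$.

By~\eqref{Eqn:Diagonal}, the $(n+1)$-tuples of sections of $L$ form the subscheme
$$\delta w_0=\dots=\delta w_n=0$$
of the total space of $(E^\vee)^{\oplus(n+1)}$, where $w_j$ is the first coordinate on the $j$-th summand. The stable maps are the tuples with no base point, which form an open subset. The closure of the nonspecial locus is $\{w_0=\dots=w_n=0\}$, and it is smooth over $\fP^\tf$. This proves Theorems~\ref{Thm:Main}(1) and~\ref{Thm:Maps}(1), apart from the properness of $\varpi$.

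\section{Comparison with blowup stacks}

\subsection{Adding and forgetting a level}

Consider a geometric point of $\fF$ with $\xi=0$. Since $H^0(M(-q))=0$, the class $\eta$ comes from a unique section $\wh\eta\in H^0(\ti C,M(\Psi))$. The section $\psi'\wh\eta$ spans $H^0(M)$. Up to scale, $\wh\eta$ is independent of $q$. This is clear if there are no cuts; otherwise $\psi H^0(M)=0$, so $H^0(M(\Psi))\to\HH^0(K)$ is injective.

By (P), the section $\wh\eta$ is nonzero at every vertical node, and so does not vanish identically on any bubble. Let $Y$ be the union of the components of $C$ on which $\wh\eta$ does not vanish identically. For $e\in\partial Y$, let $\ti e$ be the node of $\ti C$ over $e$ that lies on the component outside $Y$. The section $\wh\eta$ vanishes at $\ti e$, so $\ti e$ is not vertical and $u_e=0$. Let $\ka_e$ be the order of $\wh\eta$ along the other branch of $\ti e$. Put $c(\eta)=(Y,\ka)$.

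\begin{lmm}\label{Lm:Next}
The pair $c(\eta)$ is a cut, and $c(\eta)\succeq c_i$ for every cut $c_i$ of the level structure.
\end{lmm}

\begin{proof}
By~\eqref{Eqn:Degree}, the bundle $\sO(\Psi)$ has degree zero on the support of $\wh\eta$. Counting zeros gives $|\ka|\le\deg M|_Y\le b$. Let $c_i$ be the last cut. Then $Y\supset Y_i$ by (P). If $e\in\partial Y\cap\partial Y_i$, then $\ka_e$ is measured on the bubble between $\ti e$ and the node of level $i$. On that bubble $M(\Psi)$ has degree $\ka_{i,e}$, so $\ka_e\le\ka_{i,e}$.
\end{proof}

We call $c(\eta)$ the \ts{next cut}. Put $\la(\eta)=\la(c(\eta))$ if $\xi=0$, and $\la(\eta)=\infty$ otherwise.

Let $\fF_i\subset\fF$ be the open substack where $t_j\ne0$ for all $j>i$. Given a family in $\fF_i$, forget the level $i$ and put $u_e^-=u_et_i^{\nu_e(c_i)}$. This is again a level structure, and we mark the objects attached to it with a superscript ``$-$''. By~\eqref{Eqn:Expansion} there is a contraction of bubbles $\gamma:\ti C\to\ti C^-$, and $\psi=\psi_i\cdot\gamma^*\psi^-$. Since $R\gamma_*\sO=\sO$, the morphism
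$$(t_i^{N_i},\psi_i'):K_q\lra\gamma^*K_q^-$$
sends each $\eta\in\HH^0(K_q)$ to a class $\eta^-\in\HH^0(K_q^-)$, called its \ts{truncation}. We have $\alpha(\eta^-)=\alpha(\eta)$ and $\xi^-=t_i^{N_i}\xi$. The same formula applies to $K$, so truncation does not depend on $q$.

\begin{lmm}\label{Lm:Truncation}
Over an algebraically closed field, consider a level structure with last cut $c_i$ and a class $\eta\in\HH^0(K_q)$ with $\alpha(\eta)=1$.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item If $\eta$ is a prefield, then so is $\eta^-$, and $c(\eta^-)=c_i$.
\item If $\eta^-$ is a prefield and $\la(\eta^-)\ge i$, then $\eta$ is a prefield.
\end{enumerate}
Conversely, a geometric point $\eta^-$ of $\fF_{i-1}$ with $\la(\eta^-)=i$ is the truncation of exactly one tuple $((u_e),\eta)$ in $\fF_i$ with $t_i=0$ and $\la(\eta)=i$, once $\Lambda_i$ is trivialized.
\end{lmm}

\begin{proof}
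Since $t_i=0$, the class $\eta^-$ comes from the global section $\wh\eta^-$ given by
\begin{equation}\label{Eqn:Truncation}
\gamma^*\wh\eta^-=\psi_i'\eta.
\end{equation}
The upper half $\ti Y_i$ maps isomorphically onto the subcurve of $\ti C^-$ formed by the components of $Y_i$ and all the bubbles. On $\ti Y_i$, the section $\psi_i'$ vanishes only at the nodes of level $i$, with orders $\ka_{i,e}$. It vanishes identically on the lower half. This proves (a).

For (b), write $c(\eta^-)=(Y,\ka)$. By~\eqref{Eqn:Truncation} we have $Y\subset Y_i$, and $\la(\eta^-)\ge i$ forces equality. Then $\ka_e-\ka_{i,e}$ is the order of $\eta$ at the node of level $i$ over $e$. The same inequality forces these orders to be zero. Together with (P) for $\eta^-$, this gives (P) for $\eta$.

For the converse, (a) forces $c_i=c(\eta^-)$, and this cut extends the chain by Lemma~\ref{Lm:Next}. The condition $\la(\eta)=i$ means that $\xi=0$ and $c(\eta)=c_i$. It forces $u_e=0$ for $e\in\partial Y_i$, so there is a new bubble over each such $e$. The section $\wh\eta$ must equal $\wh\eta^-/\psi_i'$ on $\ti Y_i$, and must vanish on the components of $C$ outside $Y_i$. On a new bubble, it must be the unique section of $\sO_{\P^1}(\ka_{i,e})$ with the prescribed nonzero value at the vertical node and a zero of order $\ka_{i,e}$ at the other node. These prescriptions do define a prefield with the required properties.
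\end{proof}

In particular, truncation defines a morphism $\tau:\fF_i\to\fF_{i-1}$.

\begin{lmm}\label{Lm:Semicontinuity}
Let $X\to\fF_{i-1}$ be a smooth chart on which $\la\ge i$, and let $s$ be a geometric point of $X$. On some \'etale neighborhood of $s$, the set $\{\la=i\}$ is empty if $\la(s)>i$, and all its points have the same next cut as $s$ if $\la(s)=i$.
\end{lmm}

\begin{proof}
Use a chart $\cV$ centered at $C_s$. For a cut $c=(Y,\ka)$ of $C_s$ with label $i$, let $B_c\subset X$ be the set of points with next cut $c$. There are finitely many cuts, so it suffices to show that $s\in\ov{B_c}$ implies $s\in B_c$.

Over $\ov{B_c}$, with its reduced structure, we have $\xi=0$. Thus $\wh\eta$ is defined in the family. The nodes in $\partial Y$ persist there, and by continuity $\wh\eta$ vanishes on the components outside $Y$. The next cut $(Y',\ka')$ at $s$ therefore has $Y'\subset Y$, and $\la(s)\ge i$ gives $Y'=Y$. For $e\in\partial Y$, both $\ka_e$ and $\ka'_e$ are measured on the same branch of the last node in~\eqref{Eqn:Expansion}. By semicontinuity $\ka'_e\ge\ka_e$, and $\la(s)\ge i$ gives $\ka'=\ka$.
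\end{proof}

\subsection{Weighted blowups}

A \ts{smooth weighted center} on a smooth $\Z$-scheme $X$ is a filtration by ideals $\cJ_n$ with the following local form. There are functions $z_1,\dots,z_c$, part of a coordinate system over $\Z$ and carrying positive weights, such that $\cJ_n$ is generated by their monomials of weight at least $n$. Put $\cJ_n=\sO_X$ for $n\le0$. The \ts{weighted blowup} is
\begin{equation}\label{Eqn:WeightedBlowup}
\Big[\Big(\Spec\bigoplus_{n\in\Z}\cJ_nt^{-n}\setminus V(\cJ_nt^{-n}:n>0)\Big)\Big/\Gm\Big].
\end{equation}
It is the stack-theoretic Proj of $\bigoplus_{n\ge0}\cJ_n$, and is proper over $X$; see~\cite{ATW,QR}. The removed closed set is called the \ts{vertex}. These notions are smooth-local, so they apply to Artin stacks.

\begin{lmm}\label{Lm:Rees}
Let $X$ be smooth over $\Z$. Let $R$ be a finitely generated graded $\sO_X[t]$-algebra, with $\deg t=-1$, such that $R[t^{-1}]=\sO_X[t^{\pm1}]$ and $R$ is smooth over $\Z[t]$. Then $R=\bigoplus\cJ_nt^{-n}$ for a smooth weighted center. Moreover, $R/tR$ is locally a polynomial algebra over $\sO_X/\cJ_1$ on generators of positive degree.
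\end{lmm}

\begin{proof}
As $t$ is not a zero divisor, $R=\bigoplus\cJ_nt^{-n}$ for a decreasing filtration with $\cJ_0=\sO_X$. The algebra $Q=R/tR=\bigoplus_{n\ge0}\cJ_n/\cJ_{n+1}$ is smooth over $\Z$, of the same relative dimension as $X$. Its retract $Q_0$ is smooth as well. Hence $Q_+/Q_+^2$ is locally free, of rank $c$ equal to the codimension of $V(\cJ_1)$. Lifting a homogeneous basis gives a surjection $Q_0[z_1,\dots,z_c]\to Q$, which is an isomorphism by dimension.

Lift the $z_j$ to the corresponding $\cJ_n$, and let $\cJ'_n$ be generated by their monomials of weight at least $n$. Then $\cJ_n=\cJ'_n+\cJ_l$ for all $l\ge n$. By finite generation, $\cJ_l$ lies in arbitrarily high powers of $\cJ_1$ as $l$ grows. Krull's intersection theorem gives $\cJ_n=\cJ'_n$ at the points of $V(\cJ_1)$, and finite generation extends this to a neighborhood. The $c$ functions $z_j$ cut out a smooth subscheme of codimension $c$, so they are part of a coordinate system.
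\end{proof}

Let $\fX_i\subset\fF_i$ be the locus where $\la>i$. Then $\fX_0=\fP^{\le1}$ and $\fX_m=\fP^\tf$.

\begin{prp}\label{Prp:Blowup}
Each $\fX_i$ is open in $\fF_i$. Truncation $\fX_i\to\fX_{i-1}$ is the weighted blowup of a smooth weighted center supported on $\{\la=i\}$. In particular, $\varpi$ is proper.
\end{prp}

\begin{proof}
Assume inductively that $\fX_{i-1}$ is open. By Lemma~\ref{Lm:Truncation}(a), we have $\fX_i\subset\tau^{-1}(\fX_{i-1})$. Let $\fU$ be the $\Gm$-torsor of trivializations of $\Lambda_i$ over $\tau^{-1}(\fX_{i-1})$. The function $t=t_i$ defines a morphism $\fU\to\A^1_\Z$, which is smooth by Lemma~\ref{Lm:L} and Proposition~\ref{Prp:Smooth}. Where $t\ne0$, we have $\fU=\fX_{i-1}\times\Gm$.

We claim that $\fU$ is affine over $\fX_{i-1}$. Take a chart $X$ near $s$ as in Lemma~\ref{Lm:Semicontinuity}. If $\la(s)>i$, then $t$ is invertible over $X$, by Lemma~\ref{Lm:Truncation}(a). Otherwise, the only cut of label $i$ that can occur over $X$ is the next cut $c$ at $s$. A point of $\fU$ over $X$ then consists of a solution $(t,u_e)$ of the equations $u_et^{\nu_e(c)}=u_e^-$, together with a class $\eta\in\HH^0(K_q)$ whose truncation is the given $\eta^-$. Condition (P) is automatic, by Lemma~\ref{Lm:Truncation}(b). By Lemma~\ref{Lm:Normalize}, these data form a scheme that is affine and of finite type over $X$.

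Lemma~\ref{Lm:Rees} now gives $\fU=\Spec\bigoplus\cJ_nt^{-n}$. The support $B$ of the center is the image of $\{t=0\}$, which is $\{\la=i\}$ by Lemma~\ref{Lm:Truncation}.

On $\fU$ we have $\la\ge i$, by Lemma~\ref{Lm:Next}. It remains to identify the locus $\{\la=i\}\subset\fU$ with the vertex. Where $t\ne0$, both are $B\times\Gm$. Where $t=0$, the locus $\{\la=i\}$ is $\Gm$-invariant and has exactly one point over each geometric point of $B$, by Lemma~\ref{Lm:Truncation}. This point is fixed, so it is the origin of the corresponding positively weighted affine space. Thus $\fX_i$ is the open substack~\eqref{Eqn:WeightedBlowup}.
\end{proof}

This completes the proofs of Theorem~\ref{Thm:Main}(1) and (2) and of Theorem~\ref{Thm:Maps}(1).

\subsection{A simple example}

Let $C$ consist of a smooth genus $g$ curve $Y$ and a rational tail attached at $e$. Suppose that $H^0(\omega_Y\otimes L^{-1}|_Y)$ is spanned by a section vanishing to order $\ka-1$ at $e$. The first cut is $(Y,\ka)$, and the first blowup gives $\ze_e=ut$ and $\delta=t^\ka$. At a point of this blowup with $t=u=0$ and $\xi=0$, the section $\wh\eta$ has $\ka$ zeros on the bubble. They do not all lie at the lower node, so the next cut is $(Y,\ka')$ with $\ka'<\ka$. In genus one only $\ka=1$ occurs.

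\subsection{Hu--Li's blowup stack}

Let $g=1$. The \ts{core} of $C$ is its minimal connected subcurve of genus one. A nonzero section of $M$ with support $Y$ is a section of $\omega_Y\otimes L^{-1}$, so $\omega_Y$ has non-negative degree on every component of $Y$. Hence $Y$ is the core, and this section of $\omega_Y\otimes L^{-1}$ has no zeros. It follows that $\fP^{\le1}=\fP$.

Let $\fL^\circ\subset\fL$ be the open substack defined by the first two conditions below, and let $\fM^\tf\subset\fL^\circ$ be the locus defined by the third.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item Each $Y_i$ is connected, of genus one and weight zero, and all $\ka_{i,e}=1$.
\item Each separating node of $\ti C$ lying in $|\Psi|$ is vertical.
\item Either the core has positive weight, or a component of positive weight contains a vertical node.
\end{enumerate}
Let $\fD$ be the stack of weighted curves with an effective divisor $D$ of multidegree $\bw$ in the smooth locus. It is smooth and surjective over $\fM$, and it maps to $\fP$ by $L=\sO(D)$. Let $\fD^\tf$ be the closure of the locus $h^1=0$ in $\fD\times_\fP\fP^\tf$.

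\begin{prp}\label{Prp:GenusOne}
The locus $\fM^\tf$ is open, and $\fD^\tf\cong\fD\times_\fM\fM^\tf$. Hence $\fM^\tf$ is smooth over $\Z$, and proper and birational over $\fM$. Over the ground field of~\cite{HN1}, it is the stack of genus one weighted curves with twisted fields, that is, the Hu--Li blowup.
\end{prp}

\begin{proof}
For any prefield, (P) shows that $M(\Psi)$ has non-negative degree on each subcurve of $|\Psi|$. By~\eqref{Eqn:Degree}, its degree on a connected component $Z$ of $\ti Y_i$ is
$$2p_a(Z)-2-\bw(Z)-\sum_{e\in\partial Z}(\ka_{i,e}-1).$$
This forces (i). A separating node in $|\Psi|$ that is not vertical would cut off a genus zero subcurve of $|\Psi|$ of degree $-1$. This forces (ii).

Conversely, work over a chart of $\fD\times_\fM\fL^\circ$, and let $\theta$ generate $\pi_*\omega$. It vanishes on the rational trees in each fiber. Since $\ti C$ is normal and every $N_i$ is $1$, the quotient $\theta'=\theta/\psi'$ is a regular section of $\omega(\Psi)$. By (i) and (ii), this bundle has degree zero on every component of the connected curve $|\Psi|$. As $\theta'$ is nonzero on the core, it has no zeros on $|\Psi|$. The divisor $D$ misses $|\Psi|$, so $K\to[\omega\to\omega(\Psi)]$ is a quasi-isomorphism. Thus $\theta'$ defines a prefield.

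We check that (T) is equivalent to (iii). If there are no cuts, both say that the core has positive weight. Otherwise $\psi\theta=0$ on the fiber, so $\partial\eta=0$ if and only if $\theta'|_D=0$. Each connected component of the lower half for the last cut is a rational tree, on which $\theta'$ is a differential with a single double pole at the vertical node. Such a differential has no zeros at the smooth points of the component containing the pole, and vanishes on the other components. Hence $\theta'|_D\ne0$ is equivalent to (iii). This proves openness, and gives a morphism $\fD\times_\fM\fM^\tf\to\fD^\tf$.

The computation of \S\ref{Subsec:Equations}, with one section in place of $n+1$, shows that $\fD^\tf$ is smooth over $\fP^\tf$. So $\delta$ is not a zero divisor on it. By~\eqref{Eqn:Factor} and the inclusion $\HH^0(K_q)\subset\Gamma(G^0)$, its universal prefield is determined by $L$ and the level structure. Forgetting $\eta$ therefore gives the inverse morphism. Properness over $\fM$ follows by descent.

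Finally, we compare with~\cite{HN1}. A weighted level tree has distinguished levels $i\in\mathbb I_+$, running from just below the root down to the highest vertex of positive weight. Let $Y_i$ be the union of the components strictly above level $i$. Require $u_e\ne0$ exactly for the edges whose lower vertex lies on a level in $\mathbb I_+$. This identifies the equivalence classes of weighted level trees with the chains and vanishing patterns allowed by (i)--(iii).

Choose one edge ending on each distinguished level. The torus action on their coordinates $u_e$ is unimodular and triangular, so it uniquely normalizes them to $1$. The resulting slices of~\eqref{Eqn:Chart} are
$$\ze_e=u_e\prod_{i:\,e\in\partial Y_i}t_i,\qquad u_e=1\ \text{for the chosen edges}.$$
These are the charts of the Hu--Li blowup recorded in the proof of~\cite[Proposition~4.3]{HN1}. The two stacks are proper and birational over $\fM$ and are covered by the same charts, so they are isomorphic.
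\end{proof}

\section{Obstructions in higher speciality}\label{Sec:Obstruction}

Fix a prime $p$. Let $k=\ov{\mathbb F}_p$, and let $W$ be its ring of Witt vectors.

\subsection{A criterion}

Let $f$ be a $k$-point of $\ov M^\mc$. Let $(A,\fm)$ be the completed strict henselization of a smooth chart of $\ov M^\mc$ at a closed point over $f$. Let $\fz\subset\fm$ be the ideal generated by the modular parameters. The nonspecial locus is smooth over $\fM$, so no modular parameter is a zero divisor in $A$.

\begin{lmm}\label{Lm:Criterion}
If $p\in\fm\fz$, then $f$ is missed by every morphism $\cY\to\ov M^\mc$ of kind \textup{(a)} or \textup{(b)}. In particular, $p$ is bad.
\end{lmm}

\begin{proof}
Otherwise there is a local homomorphism $A\to A'$, where $(A',\fm')$ is a completed strict henselization of a smooth chart of $\cY$. In case (a), $p$ is a regular parameter of $A'$, contradicting $p\in\fm'^2$. In case (b), let $b_1,\dots,b_r$ define the branches of the boundary. Each modular parameter becomes a unit times a nonconstant monomial in the $b_j$. Hence $p=0$ in $A'/(b_1,\dots,b_r)$. But this ring is nonzero and flat over a discrete valuation ring of characteristic zero.
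\end{proof}

We will use the standard plumbing description of the formal curve over $A$. It is obtained by deforming the pointed normalized components, choosing formal coordinates at the marked points, and gluing by $xy=\ze_e$. Any choice of coordinates on the versal deformations of the components gives a versal family, by the deformation theory of nodal curves~\cite[\S1]{DM}. So we may prescribe the coordinates on the closed fiber and on rigid components. Laurent expansions and the residue theorem are applied modulo powers of $\fm$, where all poles have finite order.

The next lemma lets us increase the genus and degree.

\begin{lmm}\label{Lm:Attach}
Let $f:C\to\P^n_k$ be a limit of nonspecial stable maps, and let $e\ge h+1\ge1$. At any smooth point of $C$ one can attach a smooth curve of genus $h$, mapping with degree $e$, so that the result is again such a limit and has the same $h^1$.
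\end{lmm}

\begin{proof}
Let $C'$ be a smooth curve of genus $h$. The special line bundles of degree $e-1$ form a locus of dimension at most $h-2$. So a general $L'$ of degree $e$ has $H^1(L'(-z))=0$ for every $z\in C'$. It is nonspecial and globally generated. Choose a map defined by $L'$ passing through the given image point, and glue.

Choose a deformation of $f$ over a complete discrete valuation ring with nonspecial generic fiber. The nonspecial map from $C'$ lifts to this ring. Lift the two attaching points, and match their images by an element of $\mathrm{PGL}_{n+1}$ reducing to the identity. Gluing does not change $H^1$ on either fiber, because $H^1(L'(-z))=0$.
\end{proof}

\subsection{Primes up to the genus}

We prove Theorem~\ref{Thm:Maps}(2). The point is that a Weierstrass condition on a contracted curve of genus $p$ has leading coefficient $p$.

\textbf{Step 1: the stable map.} Put $h_1=1$ and $h_2=p-1$. For $s=1,2$, choose a smooth pointed curve $G_s$ of genus $h_s$ over $k$, with a coordinate $y_s$ at the point and a basis of differentials of the form
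\begin{equation}\label{Eqn:Basis}
y_s^{j-1}\big(1+O(y_s^{h_s+1})\big)\,dy_s,\qquad1\le j\le h_s.
\end{equation}
In genus one, take the origin and the standard parameter of a Weierstrass equation with no $XY$ term. For $p=2$, one such equation is $Y^2+Y=X^3$. In genus $p-1$ with $p$ odd, take the curve $Y^2=1+y^{2p-1}$, the point $(y,Y)=(0,1)$, and the differentials $y^{j-1}dy/Y$.

Let $G$ be obtained from a line with coordinate $v$ by attaching $G_1$ at $v=\infty$ and $G_2$ at $v=0$. It has genus $p$. At the point $v=1$, attach the point $z=0$ of another line. Map this curve to $\P^1\subset\P^n$ by the function
\begin{equation}\label{Eqn:Map}
0\ \text{ on }G,\qquad\frac{z^p}{1+z^{p+1}}\ \text{ on the $z$-line}.
\end{equation}
This is a stable map of degree $p+1$ with $h^1=p$.

\textbf{Step 2: differentials.} Let $(B,\fm_B)$ be a complete Noetherian local ring with residue field $k$. Let $\cG$ be a deformation of $G$ over $B$, plumbed from deformations $\cG_1,\cG_2$ and the $v$-line by
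$$y_1=\ze_1/v,\qquad y_2=\ze_2v.$$
Assume that $\ze=\ze_1\ze_2$ is not a zero divisor, and put $\mathfrak a=\fm_B\cdot(\ze_1,\ze_2)$. Contracting the $v$-line gives the node $y_1y_2=\ze$. Hence a section of the dualizing sheaf has an expansion
$$\theta=\Big(\sum_{l\ge1}\alpha_{1,l}\,y_1^l+\sum_{l\ge1}\alpha_{2,l}\,y_2^l\Big)\frac{dv}{v}.$$
There is no constant term, by the residue theorem on $\cG_1$. By~\eqref{Eqn:Basis} and Nakayama's lemma, the coefficients $\alpha_{s,l}$ with $l\le h_s$ identify $H^0(\cG,\omega)$ with $B^p$. Let $\theta_{s,j}$ be the dual basis.

Fix $\theta=\theta_{s,j}$, and let $s'$ be the other index. By~\eqref{Eqn:Basis}, we have $\alpha_{s,h_s+1}\in\fm_B$. Also $\alpha_{s,l}=0$ for $l<j$. Substituting $y_s=\ze/y_{s'}$ shows that, modulo $\ze^j$, the form $\theta$ is a regular differential on $\cG_{s'}$. Its first $h_{s'}$ coefficients vanish, so it is zero. Thus $\ze^j$ divides every $\alpha_{s',l}$. It follows that $\theta_{s,j}$ is divisible by $\ze_s^j$ on the $v$-line, and that
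$$\ze_1^{-1}\theta_{1,1}\equiv v^{-2}\,dv,\qquad\ze_2^{-j}\theta_{2,j}\equiv v^{j-1}\,dv\quad(1\le j\le p-1)\pmod{\mathfrak a}.$$

Put $x=v-1$. Let $\mathbf v_l\in B^p$ be the vector of coefficients of $x^{l-1}dx$ in these $p$ divided forms, and set
$$\Delta_l=\det(\mathbf v_1,\dots,\mathbf v_{p-1},\mathbf v_l).$$
The functions $1,v,\dots,v^{p-2}$ are related to $1,x,\dots,x^{p-2}$ by a unitriangular matrix. The coefficient of $x^{l-1}$ in $v^{-2}$ is $\pm l$. Therefore
\begin{equation}\label{Eqn:Wronskian}
\Delta_l\equiv\pm\,l\pmod{\mathfrak a}\qquad\text{for all }l\ge p.
\end{equation}

\textbf{Step 3: the map lies in the main component.} Take $\cG$ over $W$ with $\ze_1=\ze_2=p$. Algebraize it, and extend scalars to $R=W[t]/(t^2-p)$. The equation $x^{p+1}+t^{p+1}=0$ defines a relative divisor $D$ on $\cG$ near $x=0$. With $z=t/x$, consider the principal parts
\begin{equation}\label{Eqn:PrincipalPart}
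\frac{a_1z+\dots+a_{p+1}z^{p+1}}{1+z^{p+1}},\qquad a_l\in R,
\end{equation}
along $D$. By Serre duality, such a principal part comes from a section $\phi$ of $\sO_\cG(D)$ if and only if
$$\sum_{l=1}^{p+1}a_lt^l\,\mathbf v'_l=0,\qquad\text{where}\quad\mathbf v'_l=\sum_{j\ge0}(-t^{p+1})^j\,\mathbf v_{l+j(p+1)}\equiv\mathbf v_l\pmod{t^3}.$$
By~\eqref{Eqn:Wronskian}, the vectors $\mathbf v'_1,\dots,\mathbf v'_{p-1},\mathbf v'_{p+1}$ form a basis of $R^p$. By Cramer's rule there is a relation $\sum\mu_l\mathbf v'_l=0$ with $\mu_l\in R$, $\mu_p=1$ and $\mu_{p+1}\in t^2R$. Take $a_l=t^{p-l}\mu_l$. Then $a_p=1$, and every other $a_l$ lies in $tR$.

The principal part~\eqref{Eqn:PrincipalPart} is divisible by $t$, so $\phi$ is constant on $G$. We may take this constant to be zero. On the blowup of $\cG$ at $(x,t)$, the function $\phi$ defines a morphism to $\P^1$ with special fiber~\eqref{Eqn:Map}. Its generic fiber is nonspecial: the $\mathbf v'_l$ span, so no nonzero differential vanishes on $D$.

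If $(g,d)=(p,p+1)$, let $f$ be the map~\eqref{Eqn:Map}. In every other case with $g\ge p$ and $d\ge2g-1$, we have $d\ge g+2$. Apply Lemma~\ref{Lm:Attach} at a point of the $z$-line, with $h=g-p$ and $e=d-p-1$, and let $f$ be the result. In either case $f$ is a point of $\ov M^\mc$ with $h^1=p$.

\textbf{Step 4: the obstruction.} Let $A$ be the ring attached to $f$. Plumb the node at $v=1$ by $xz=t$, where now $t\in\fz$. Omitting this gluing gives a deformation $\cG$ of $G$ over $A$. Step 2 applies to it, and $\mathfrak a\subset\fm\fz$.

Let $\phi$ be the pullback of an affine coordinate of $\P^n$ that restricts to~\eqref{Eqn:Map}. It is regular along $G$. At the node, write
$$\phi=\sum_{l\ge1}a_lz^l+\sum_{l\ge0}b_lx^l.$$
By~\eqref{Eqn:Map}, the coefficient $a_p$ is a unit and $a_{p+1}\in\fm$. On $\cG$, the function $\phi$ has a pole only at $x=0$, with principal part $\sum a_lt^lx^{-l}$. Apply the residue theorem to $\phi\,\theta_{s,j}$ and cancel $\ze_s^j$. This gives $\sum_{l\ge1}a_lt^l\mathbf v_l=0$. Take the determinant with $\mathbf v_1,\dots,\mathbf v_{p-1}$ and cancel $t^p$:
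$$a_p\Delta_p+t\,a_{p+1}\Delta_{p+1}+t^2a_{p+2}\Delta_{p+2}+\dots=0.$$
Hence $\Delta_p\in t\fm$. By~\eqref{Eqn:Wronskian}, we conclude that $p\in\fm\fz$. Lemma~\ref{Lm:Criterion} now proves Theorem~\ref{Thm:Maps}(2). \qed

\begin{proof}[Proof of Theorem~\textup{\ref{Thm:Main}(3)}]
Suppose that $\fP'\to\fP^{\le r}$ is a diagonalization smooth over $\Z$. Let $\cY$ be the closure in $\ov M_g(\P^1,d)\times_\fP\fP'$ of the part lying over the generic point of $\fP'$. On a connected chart of $\fP'$, it is obtained by setting to zero the coordinates that correspond to the nonzero diagonal entries. So it is open in a vector bundle, and is smooth over $\Z$. By properness, its image is the whole locus $h^1\le r$ in $\ov M^\mc$. This contradicts Theorem~\ref{Thm:Maps}(2) for $p=2$.
\end{proof}

\subsection{Large primes}

We prove Theorem~\ref{Thm:Maps}(3). By part (2), we may assume that $p$ is odd.

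\textbf{Step 1: a configuration.} Write $p-1$ in base $\ell$; it has at most $\ell$ digits. Horner's rule gives a set $\Sigma\subset\{1,\dots,p-1\}$ of size at most $3\ell$, containing $1$ and $p-1$, in which every element other than $1$ is a sum or product of two smaller elements. Fix one such expression for each element, and add the expression $p=(p-1)+1$.

Name the following points of $\P^2_k$, for $a,b\in\Sigma$:
\begin{gather*}
O=[0:0:1],\qquad H=[1:0:0],\qquad V=[0:1:0],\\
X_a=[a:0:1],\quad Y_a=[0:a:1],\quad Z_a=[a:-1:0],\quad P_{a,b}=[a:b:1].
\end{gather*}
The point $P_{a,b}$ is used only for the chosen sums $a+b$, and $X_p$ means $O$. List the following triples:
\begin{align*}
&OHX_a,\quad OVY_a,\quad HVZ_a,\quad X_aY_1Z_a,\quad X_aY_aZ_1&&\text{for }a\in\Sigma;\\
&X_aVP_{a,b},\quad Y_bHP_{a,b},\quad P_{a,b}Z_1X_{a+b}&&\text{for each chosen sum};\\
&X_{ab}Y_bZ_a&&\text{for each chosen product}.
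\end{align*}
Each triple consists of three distinct collinear points. The number $T$ of triples is at most $8|\Sigma|\le24\ell$.

Suppose that the named points lift to a local ring with residue field $k$, with all listed triples collinear. After a projective transformation, $O,H,V,X_1,Y_1$ have the coordinates above. Write $X_a=[x_a:0:1]$. The first row of triples gives $Y_a=[0:x_a:1]$ and $Z_a=[x_a:-1:0]$. The other rows give $x_{a+b}=x_a+x_b$ and $x_{ab}=x_ax_b$. By induction $x_a=a$, and the last sum shows that $p=0$ in the ring.

\textbf{Step 2: the stable map.} For each triple, take a genus one double cover of its line, branched at its three points and at one more. For each named point, take a contracted line and join it to the corresponding ramification points. Stabilizing gives a connected stable map $f_0:C_0\to\P^2\subset\P^n$, of degree $2T$ and genus $g_0\le3T$. Its derivative vanishes on both branches of every node.

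Let $L_0=f_0^*\sO(1)$, and let $\sigma$ be the tuple of sections defining $f_0$. As $L_0$ is globally generated, $h^1(L_0)\le g_0$. We can therefore choose distinct smooth points $q_1,\dots,q_r$, with $1\le r\le g_0$, such that $H^1(L_0(\sum q_j))=0$. Put $D=2\sum q_j$. Then $H^1(L_0(D-q_j))=0$ for every $j$. So there is a tuple $\sigma'$ of sections of $L_0(D)$ whose value at each $q_j$ is linearly independent of $\sigma(q_j)$, in local trivializations.

Over $k((\ve))$, the tuple $1_D\,\sigma+\ve^2\sigma'$ defines a nonspecial stable map. Its limit is obtained by blowing up the points $(q_j,0)$. It consists of $f_0$ and a rational tail at each $q_j$, mapped by $\sigma(q_j)+z^2\sigma'(q_j)$ and attached at $z=0$. The derivative on each tail vanishes at its node.

Apply Lemma~\ref{Lm:Attach} at a point of one tail, with $h=g-g_0$ and $e=d-2T-2r$. This is allowed, because $g\ge120\ell+2\ge5T+2$ gives $h\ge0$ and
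$$e-h-1\ge g-2-2T-g_0\ge0.$$
We obtain a point $f$ of $\ov M^\mc$.

\textbf{Step 3: the obstruction.} Let $A$ be the ring attached to $f$. At a node $xy=\ze$, an affine coordinate of the map has an expansion
$$\phi_0+\sum_{l\ge1}a_lx^l+\sum_{l\ge1}b_ly^l.$$
Its polar part on the $x$-branch is $\sum b_l\ze^lx^{-l}$. If the derivative of $f$ vanishes on the $y$-branch, then $b_1\in\fm$, and this polar part is zero modulo $\fm\fz$.

Consequently, over each Artinian quotient of $A/\fm\fz$, the map extends to every deformed component of $C_0$, with equal values at the two preimages of each node of $C_0$. It is constant on the contracted lines. On each genus one component it factors through a line, because a line bundle of degree two there has a free module of sections of rank two. Projecting to $\P^2$ gives a lift of the configuration. By Step 1, $p$ vanishes in every such quotient. Hence $p\in\fm\fz$, and Lemma~\ref{Lm:Criterion} applies. \qed

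\begin{rmk}
The hypothesis $n\ge2$ in Theorem~\ref{Thm:Maps}(3) is needed. For $n=1$, the stack of simply branched twisted admissible covers is smooth and proper over $\Z[1/d!]$ by~\cite{ACV}, and it maps onto the main component. So no prime $p>d$ is bad. For $n=1$ and $d=2g-1$, this leaves undecided only the primes with $g<p\le2g-1$.
\end{rmk}

\begin{thebibliography}{BCGGM}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[AO]{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristic}, arXiv:math/9808074.

\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory 18 (2024).

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

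\bibitem[BC]{BC} L.~Battistella and F.~Carocci, \emph{A smooth compactification of the space of genus two curves in projective space via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023).

\bibitem[CMMP]{CMMP} A.~Cobos Rabano, E.~Mann, C.~Manolache and R.~Picciotto, \emph{Higher genus reduced Gromov--Witten invariants via desingularizations of sheaves}, arXiv:2310.06727.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Hi]{Hip} M.~Hippold, \emph{Logarithmic Hurwitz spaces in mixed and positive characteristic with wild ramification}, arXiv:2602.16434.

\bibitem[HL10]{HL10} Y.~Hu and J.~Li, \emph{Genus-one stable maps, local equations, and Vakil--Zinger's desingularization}, Math. Ann. 348 (2010).

\bibitem[HL11]{HL11} Y.~Hu and J.~Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. 18 (2011).

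\bibitem[HLN]{HLN} Y.~Hu, J.~Li and J.~Niu, \emph{Genus two stable maps, local equations and modular resolutions}, arXiv:1201.2427.

\bibitem[HN1]{HN1} Y.~Hu and J.~Niu, \emph{Moduli of curves of genus one with twisted fields}, arXiv:1906.10527.

\bibitem[HN2]{HN2} Y.~Hu and J.~Niu, \emph{A theory of stacks with twisted fields and resolution of moduli of genus two stable maps}, arXiv:2005.03384.

\bibitem[Li]{Li} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. 57 (2001).

\bibitem[LS]{LS} C.~Liedtke and M.~Satriano, \emph{On the birational nature of lifting}, arXiv:1202.2942.

\bibitem[QR]{QR} M.~H.~Quek and D.~Rydh, \emph{Weighted blow-ups}, preprint.

\bibitem[RSPW]{RSPW} D.~Ranganathan, K.~Santos-Parker and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry I}, Geom. Topol. 23 (2019).

\bibitem[V]{V} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).

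\bibitem[VZ]{VZ} R.~Vakil and A.~Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\P^n$}, Geom. Topol. 12 (2008).

\end{thebibliography}

\end{document}
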